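\documentclass{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{natbib}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\title{Posterior predictive p-values by repeated doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\Prob{\mathrm{P}}
\def\mP{\mathcal{P}}
\def\rd{\mathrm{d}}
\def\R{\mathbb{R}}
\DeclareMathOperator*{\E}{E}

\begin{document}
\maketitle

\begin{abstract}
Posterior predictive p-values measure how well a Bayesian model fits the data. Rubin-Delanchy and Lawson proved that their possible distributions are precisely those dominated by the uniform distribution in the convex order. This article gives a short proof from first principles. It rests on one observation: doubling a random variable with such a distribution, and then subtracting its rank, preserves the domination. Repeating the step expands the variable as $U_1/2+U_2/4+\cdots$, with every $U_n$ uniform, and this series is a posterior predictive p-value under a geometric prior. The construction is explicit and does not use Strassen's theorem or any other coupling theorem.
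\end{abstract}

\section{Introduction}
Building on \citet{guttman67} and \citet{rubin84}, \citet{meng94} and \citet{gelman96} check a Bayesian model by comparing the data $D$ with a replicate $D^*$, drawn independently from the model at the same parameter value $\theta$. For a chosen discrepancy function $f$, the outcome is summarised by the \emph{posterior predictive p-value}
\begin{equation}
P = \Prob\{f(D^*,\theta) \geq f(D,\theta) \mid D\}. \label{eq:ppp}
\end{equation}
Even when the prior and the model are correct, $P$ need not be uniform. \citet[Theorem 1]{meng94} showed that it is \emph{sub-uniform}, meaning that it is dominated by a uniform variable on $[0,1]$ in the convex order. The main theorem of \citet[Theorem 3]{rdl14} is that nothing more can be said, because every sub-uniform distribution occurs.

Their proof has three stages. The theorem of \citet{strassen65} first supplies a martingale coupling of the given distribution with the uniform. A technical extension of that theorem, proved by an infinite interpolation scheme and a smoothing kernel, then makes each conditional distribution in the coupling either degenerate or continuous. Finally, the parameter is made to shift the conditional quantiles modulo one.

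The only other route that we know from the literature goes through \citet[Theorem 5]{mao19}, who proved that every sub-uniform distribution is that of an average of three dependent uniform variables. An average of uniform variables becomes a posterior predictive p-value when the parameter selects one of the terms, as in an example of \citet{dahl06}. This deduction is quick, but it leaves all of the work in the three-variable theorem. \citet{wang24}, who uses that theorem to study a class of generalised p-values containing \eqref{eq:ppp}, calls it ``highly nontrivial''.

This article proves the theorem of Rubin-Delanchy and Lawson without any of these results. We also let the parameter select a term in an average, but we allow infinitely many terms, with weights $1/2, 1/4, \ldots$ The terms can then be read off one at a time, like binary digits: double, subtract a digit, and repeat. The `digit' of a random variable is its rank. The only point to check is that the remainder stays in range, and this takes a few lines of calculus (Lemma~\ref{lem:doubling}). Successive subtraction is a familiar way to write a finite vector as a mixture of permutations \citep[e.g.][]{yasutake11}, but we have not found the lemma, or the expansion with these fixed weights, in earlier work.

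Section~\ref{sec:main} sets up the problem, gives the proof and works through two examples. Section~\ref{sec:discussion} explains how the argument relates to Strassen's theorem. The Appendix proves a standard fact about ranks, so that no step depends on a citation.

\section{Main results}\label{sec:main}
A random variable $X$, or its distribution, is sub-uniform if $\E\{h(X)\} \leq \E\{h(U)\}$ for every convex function $h$ for which the expectations exist, finite or not, where $U$ is uniform on $[0,1]$. Write $z_+=\max(z,0)$, let $F_X$ be the distribution function of $X$, and let
\[\phi_X(x) = \E\{(x-X)_+\} = \int_{-\infty}^x F_X(t)\, \rd t.\]
The choices $h(z)=(-z)_+$, $(z-1)_+$ and $\pm z$ show that a sub-uniform variable lies in $[0,1]$ and has mean $1/2$. Since $\phi_U(x)\leq x^2/2$, the choice $h(z)=(x-z)_+$ shows that it satisfies
\begin{equation}
\phi_X(x) \leq x^2/2, \quad x \in \R. \label{eq:bound}
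\end{equation}
Any variable satisfying \eqref{eq:bound} is non-negative, as is seen by taking $x=0$. Here and below, statements about random variables hold with probability one.

As in \citet{meng94}, continuity of the discrepancy refers to the distribution of $f(D,\theta)$ given $\theta$. (Marginal continuity alone would admit $f(D,\theta)=\theta$, for which $P=1$.) The discrepancy that we construct is absolutely continuous both conditionally and marginally. We will use the identity
\begin{equation}
P = \E(Q \mid D), \quad \text{where} \quad Q = \Prob\{f(D^*,\theta) \geq f(D,\theta) \mid \theta, D\}. \label{eq:Q}
\end{equation}

The construction is made of the following steps:
\begin{enumerate}
\item If $X$ satisfies \eqref{eq:bound} and $U$ is its rank, then $2X-U$ satisfies \eqref{eq:bound} (Lemma~\ref{lem:doubling}).
\item By iteration, any sub-uniform distribution is that of a series $\sum 2^{-n}U_n$ of uniform variables, and this series is a posterior predictive p-value (Theorem~\ref{thm:main}).
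\end{enumerate}

\subsection{A binary expansion for every sub-uniform distribution}
Let $D$ be uniform on $(0,1)$ and let $X=g(D)$ for a measurable function $g$. The quantile function of $X$ is $q(u)=\inf\{x: F_X(x)>u\}$, $u\in(0,1)$, which is non-decreasing and right-continuous. The \emph{rank} of $X$ is $U=r(D)$, where
\begin{equation}
r(d) = \Prob\{X<g(d)\} + \Prob\{X=g(d),\, D \leq d\}. \label{eq:rank}
\end{equation}
This is the probability integral transform $F_X(X)$, with ties broken by $D$. Its basic property is classical \citep{ryff70}, and is verified in the Appendix.

\begin{lemma}\label{lem:rank}
The rank $U$ is uniform on $[0,1]$, and $X=q(U)$.
\end{lemma}

The next lemma is the heart of the proof.

\begin{lemma}[Doubling]\label{lem:doubling}
Let $X$ be bounded, with rank $U$. If $X$ satisfies \eqref{eq:bound}, then so does $Y=2X-U$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:rank}, $Y=y(U)$, where $y(u)=2q(u)-u$. The function $\psi(x)=\phi_Y(x)-x^2/2$ is continuous and tends to $-\infty$ as $|x|\rightarrow\infty$, so it has a largest maximiser, $k$. We must show that $\psi(k)\leq 0$. The left derivative of $\psi$ at $k$ is $F_Y(k-)-k \geq 0$ and the right derivative is $F_Y(k)-k\leq 0$. Hence $F_Y(k)=k$.

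Suppose that $y(a)>k\geq y(b)$ for some $a<b$. By right-continuity we may take the smallest such $b$ for the given $a$. Then
\[k < y(u) \leq 2q(b)-u \leq k+(b-u), \quad u \in [a,b).\]
For $0\leq\epsilon\leq b-a$, the event $b-\epsilon\leq U<b$ therefore implies $k<Y\leq k+\epsilon$, so that $F_Y(k+\epsilon)\geq k+\epsilon$. This makes $\psi$ non-decreasing on $[k,k+b-a]$, contradicting the choice of $k$.

It follows that $\{u: y(u)\leq k\}$ is an initial segment of $(0,1)$, possibly empty, of length $F_Y(k)=k$. Hence
\[\phi_Y(k) = \int_0^k \{k+u-2q(u)\}\,\rd u = 2\int_0^k \{k-q(u)\}\,\rd u - \frac{k^2}{2} \leq 2\phi_X(k)-\frac{k^2}{2} \leq \frac{k^2}{2}. \qedhere\]
\end{proof}

We can now prove the theorem of \citet{rdl14}.

\begin{theorem}[Rubin-Delanchy and Lawson]\label{thm:main}
For a probability measure $\mP$ on the real line, the following are equivalent:
\begin{enumerate}
\item[(a)] $\mP$ is sub-uniform;
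\item[(b)] for some random variables $D$ and $\theta$, and some absolutely continuous discrepancy $f(D,\theta)$, the posterior predictive p-value \eqref{eq:ppp} has distribution $\mP$.
\end{enumerate}
\end{theorem}

\begin{proof}
That (b) implies (a) is Meng's argument. Given $\theta$, the variable $Q$ in \eqref{eq:Q} is uniform, by the probability integral transform. Jensen's inequality then gives $\E\{h(P)\}\leq\E\{h(Q)\}=\E\{h(U)\}$ for convex $h$.

Now assume (a). Let $D$ be uniform on $(0,1)$, and let $X_0$ be the quantile function of $\mP$ evaluated at $D$, so that $X_0$ has distribution $\mP$. For $n\geq1$, let $U_n=r_n(D)$ be the rank of $X_{n-1}$, and put
\[X_n = 2X_{n-1}-U_n.\]
Each $X_n$ is a bounded function of $D$. By Lemma~\ref{lem:doubling} and induction it satisfies \eqref{eq:bound}, and so is non-negative. Thus $X_0-\sum_{i=1}^n 2^{-i}U_i = 2^{-n}X_n \geq 0$ for every $n$, which gives $X_0\geq\sum_{n=1}^\infty 2^{-n}U_n$. Both sides have mean $1/2$, and therefore
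\begin{equation}
X_0=\sum_{n=1}^\infty 2^{-n}U_n. \label{eq:expansion}
\end{equation}

Take $\theta$ independent of $D$, with $\Prob(\theta=n)=2^{-n}$ for $n\geq1$, and let $f(d,n)=1-r_n(d)$. Given $\theta$, the discrepancies $f(D,\theta)=1-U_\theta$ and $f(D^*,\theta)$ are independent and uniform on $[0,1]$. Hence $Q=U_\theta$, and
\[P=\E(U_\theta\mid D)=\sum_{n=1}^\infty 2^{-n}U_n=X_0. \qedhere\]
\end{proof}

The original construction leaves the prior and the distribution of the discrepancy free, and the same freedom is available here. Let $G$ and $H$ be any continuous distribution functions. Give $\theta$ the prior $G$, independently of $D$, and set $f(d,t)=H^{-1}\{1-r_n(d)\}$ when $2^{-n}<G(t)\leq 2^{1-n}$. The index $n$ is still selected with probability $2^{-n}$, and the quantile function $H^{-1}$ is strictly increasing. So $P$ is unchanged, while $f(D,\theta)$ has distribution function $H$ given $\theta$.

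\subsection{Two worked examples}\label{sec:examples}
For $0<\alpha\leq1/2$, let $X_0=\alpha$ if $D<2\alpha$, and $X_0=D$ otherwise. This variable attains Meng's bound $\Prob(P\leq\alpha)\leq2\alpha$. Its rank is $U_1=D$, so $X_1=2\alpha-D$ if $D<2\alpha$, and $X_1=D$ otherwise. Being uniform, $X_1$ is its own rank, and $U_n=X_1$ for all $n\geq2$. The expansion \eqref{eq:expansion} reduces to $X_0=(D+X_1)/2$. The recursion has recovered the reflection of \citet{ruschendorf82}, on which the example of \citet{dahl06} is also based.

Next, let $X_0=(1+D)/3$, which is uniform on $[1/3,2/3]$. Then $U_1=D$, $X_1=(2-D)/3$, $U_2=1-D$ and $X_2=X_0$. The digits alternate, just as the binary digits of $1/3$ do. The resulting test rejects for small $D$ when $\theta$ is odd, which has probability $2/3$, and for large $D$ when $\theta$ is even.

\section{Discussion}\label{sec:discussion}
We have reduced the characterisation of posterior predictive p-values to a single inequality about monotone functions. The first example of Section~\ref{sec:examples} indicates why that inequality should be expected. By a theorem of \citet{kleiner21}, the extreme points among sub-uniform quantile functions are obtained by replacing the function $u \mapsto u$ with its mean on each of a collection of disjoint intervals. For such a $q$, the map $2q(u)-u$ reflects each interval and so preserves the uniform distribution. This picture suggested Lemma~\ref{lem:doubling}, although the proof makes no use of it.

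Strassen's theorem, for a uniform target, states that any sub-uniform distribution is that of a variable $X$ satisfying $\E(S\mid X)=X$ for some uniform variable $S$. It follows at once from Theorem~\ref{thm:main}, with $X=P$ and $S=Q$. A proof that quotes it has therefore assumed a substantial part of the conclusion, whereas the argument above obtains it as a by-product. Other constructions of martingale couplings, for general targets, are given by \citet{muller01} and \citet{jourdain20}.

A reader who is content to assume Strassen's theorem can still dispense with its technical extension. It suffices to apply the shift modulo one of \citet{rdl14} to $S$ itself. Given $(X,S)$ as above, let $\theta$ be an independent uniform variable on $[0,1]$, and put
\[W=(S+\theta)\bmod 1, \qquad D=(X,W), \qquad f\{(x,w),t\}=1-\{(w-t)\bmod 1\}.\]
Then $f(D,\theta)=1-S$ is uniform given $\theta$, so $Q=S$. Since $W$ is uniform given $(X,S)$, it is independent of that pair, and $P=\E(S\mid X,W)=X$.

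The expansion \eqref{eq:expansion} does not recover the finer result of \citet{mao19} that three equally weighted terms are enough, which Theorem~\ref{thm:main} does not need. Its leading weight, however, is the largest that can serve for every sub-uniform distribution: if the constant $1/2$ is at least $wU$ for a uniform variable $U$, then $w\leq1/2$.

\appendix
\section*{Appendix}
\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Write $F=F_X$. From \eqref{eq:rank}, $F(X-)\leq U\leq F(X)$. Fix $t\in(0,1)$ and let $x=q(t)$, so that
\begin{equation}
F(x-)\leq t\leq F(x). \label{eq:quantile}
\end{equation}
As $d$ runs over $[0,1]$, the probability of the event $\{X<x\}\cup\{X=x,\,D\leq d\}$ moves continuously from $F(x-)$ to $F(x)$. Choose $d$ to make it $t$. By \eqref{eq:rank}, $U\leq t$ on this event and $U\geq t$ off it. Thus $\Prob(U<t)\leq t\leq\Prob(U\leq t)$ for every $t \in (0,1)$, and $U$ is uniform.

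The solution $x=q(t)$ of \eqref{eq:quantile} is unique unless $F$ equals $t$ on a non-degenerate interval, which happens for only countably many $t$. With probability one $U$ avoids these values, and then $F(X-)\leq U\leq F(X)$ gives $X=q(U)$.
\end{proof}

\end{document}
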